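\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{ex}[prop]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\HK}[1]{(\mathrm{HK}_{#1})}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{Boij--S\"oderberg decompositions and filtrations of graded modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boij--S\"oderberg theory writes the Betti table of a graded module $M$ over a polynomial ring as a positive combination of pure tables, indexed by a chain of degree sequences. We show that if two consecutive sequences $d<e$ of the chain satisfy $d_{i+1}\le e_i$ for some $i$, then the part of the sum which ends at $d$ is the Betti table of a submodule of $M$, and the rest is the Betti table of the quotient. When the length of $d$ is positive and less than the number of variables, this condition is also necessary for all modules on a given ray of Betti tables to have such a submodule. As an application, consecutive degree sequences of any graded quotient of the polynomial ring interlace.
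\end{abstract}

\maketitle

\section{Introduction}

Let $S=k[x_1,\dots,x_n]$ be a polynomial ring over a field and let $M$ be a nonzero finitely generated graded $S$-module. Boij--S\"oderberg theory \cite{BS1,ES,BS2} gives a unique expression
\begin{equation}\label{decomp}
\beta(M)=q_0\,\pi(d^0)+\dots+q_s\,\pi(d^s)
\end{equation}
for the Betti table of $M$. Here $d^0<\dots<d^s$ is a chain of degree sequences, the $\pi(d^r)$ are the associated pure tables and the $q_r$ are positive rational numbers. This resembles the numerical type of a Harder--Narasimhan filtration (see \cite{AC} for a comparison in the case of vector bundles). However it need not come from a filtration of $M$; its terms need not even have integer entries.

The problem of deciding when (\ref{decomp}) does come from a filtration was taken up by Eisenbud, Erman and Schreyer \cite{EES}; see also the survey \cite{ErS}. Their main theorem says that if $M$ has finite length and $d^0_2\le d^1_1$, then $q_0\pi(d^0)$ is the Betti table of a submodule whose minimal resolution is termwise a direct summand of that of $M$. They also give some variants, for example by dualising. These conditions concern an end of the resolution, where a submodule can be read off from a presentation matrix.

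In this paper we show that such an inequality is enough wherever it occurs. If
\[ d^r_{i+1}\le d^{r+1}_i \]
for some $i$, then the first $r+1$ terms of (\ref{decomp}) are the Betti table of a submodule and the others are the Betti table of the quotient (Theorem \ref{main}). This holds for every step $r$ of the chain, every position $i$ in the resolution, every finitely generated graded module and every field. It gives new restrictions on Betti tables, in particular on those of the rings $S/I$.

We then prove a converse (Theorem \ref{converse}). For chains of sequences whose lengths lie strictly between $0$ and $n$, the two results determine exactly which rays of Betti tables have the property that (\ref{decomp}), taken in its natural order, always comes from a filtration (Theorem \ref{class}). The converse omits some steps involving sequences of length $0$ or $n$, where it can fail (Remark \ref{limits}). We do not address the different question of whether a direct power of $M$ can always be deformed to a filtered module.

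The paper is arranged as follows. $\S$\ref{tables} recalls what we need about Betti tables. In $\S$\ref{reduce} we adapt the direct image construction of Eisenbud and Schreyer so that it removes one variable and one degree from a complex. Complexes in two variables are studied in $\S$\ref{line}, using vector bundles on the projective line. In $\S$\ref{many} the symmetry of the product of binary forms allows us to return to $n$ variables. The main theorems are proved in $\S$\ref{filt}.

\section{Decompositions of Betti tables}\label{tables}

All modules are finitely generated and graded, maps have degree zero, and $\fm=(x_1,\dots,x_n)$. By a \emph{complex} over $S$ we mean a bounded complex $G$ of free modules, with differential $\partial:G_j\to G_{j-1}$, which is minimal in the sense that $\partial G\subseteq\fm G$. We fix decompositions
\[ G_j=\bigoplus_t B_{j,t}\otimes S(-t) \]
and put $\beta_{j,t}(G)=\dim B_{j,t}$. We call $j$ the position and $t$ the degree. The block of $\partial$ from generators of degree $t$ to generators of degree $t'$ is zero unless $t>t'$. The Betti table $\beta(M)$ of a module is the table of its minimal free resolution.

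A \emph{degree sequence} of length $\ell(d)=c\le n$ is a sequence of integers $d_0<\dots<d_c$. We set $d_j=-\infty$ for $j<0$ and $d_j=+\infty$ for $j>c$, and we write $d\le e$ if $d_j\le e_j$ for all $j$. The \emph{pure table} $\pi(d)$ has the entry $\prod_{l\ne j}|d_l-d_j|^{-1}$ at $(j,d_j)$ for $0\le j\le c$, and is zero elsewhere. A table $\beta$ satisfies the Herzog--K\"uhl equations $\HK{c}$ if
\[ \sum_{j,t}(-1)^j\beta_{j,t}\,t^m=0\qquad\text{for } 0\le m<c . \]
The table of a module satisfies $\HK{c}$ if and only if the module has codimension at least $c$. The tables supported at the places $(j,d_j)$ which satisfy $\HK{c}$ are the multiples of $\pi(d)$ \cite{HK}. For $\beta=\pi(d)$ and $m=c$ the sum above equals $(-1)^c$.

\begin{thm}[\cite{ES,BS2}]\label{BS}
For each degree sequence $d$ there is a module whose Betti table is a positive multiple of $\pi(d)$. The Betti table of any nonzero module has a unique expression (\ref{decomp}) with $d^0<\dots<d^s$ and $q_0,\dots,q_s\in\mathbb{Q}_{>0}$.
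\end{thm}

A module as in the first statement will be called \emph{pure of type} $d$.

\begin{defn}
For $0\le r<s$, a submodule $M'\subset M$ \emph{realises the $r$th step} of (\ref{decomp}) if
\[ \beta(M')=\sum_{u\le r}q_u\pi(d^u)\qquad\text{and}\qquad\beta(M/M')=\sum_{u>r}q_u\pi(d^u). \]
Two degree sequences $d<e$ are \emph{separated} if $d_{i+1}\le e_i$ for some $i$ with $0\le i<\ell(d)$.
\end{defn}

We will use the following form of the acyclicity lemma of Peskine and Szpiro \cite{PS}. If a complex $G$ is concentrated in positions $0,\dots,c$ and $H_j(G)$ has codimension at least $c$ for all $j\ge1$, then $H_j(G)=0$ for all $j\ge 1$.

\begin{defn}
Let $d$ be a degree sequence of length $c$. A table is \emph{$d$-low} if it is supported at places $(j,t)$ with $t\le d_j$, and \emph{$d$-high} if it is supported at places with $t\ge d_j$. A \emph{$d$-splitting} of a complex $G$ is an expression $\beta(G)=\beta'+\beta''$ by non-negative rational tables, where $\beta'$ is $d$-low and satisfies $\HK{c}$ and $\beta''$ is $d$-high.

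Given a $d$-splitting, a \emph{lower summand} of $G_j$, for $0\le j\le c$, is a submodule
\[ G_j'=\Big(\bigoplus_{t<d_j}B_{j,t}\otimes S(-t)\Big)\oplus\big(U_j\otimes S(-d_j)\big) \]
where $U_j\subseteq B_{j,d_j}$ is a subspace of dimension $\beta'_{j,d_j}$. We put $G'_j=G_j$ for $j>c$ and $G'_j=0$ for $j<0$, and we write $G''_j=G_j/G'_j$.
\end{defn}

Thus the generators of $G_j'$ and $G''_j$ are counted by $\beta'$ and $\beta''$. The partial sums in (\ref{decomp}) give a $d^r$-splitting of the minimal resolution of $M$, and our task is to find lower summands which form a subcomplex. The following lemma will give uniqueness; for pure modules compare \cite{BEKS}.

\begin{lemma}\label{nomaps}
Let $d<e$ and $c=\ell(d)$. Let $F'$ be a minimal resolution whose table is $d$-low and satisfies $\HK{c}$, and let $F''$ be a minimal resolution whose table is $e$-high. Then every chain map $\phi:F'\to F''$ is zero.
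\end{lemma}

\begin{proof}
For reasons of degree each $\phi_j$ has constant entries, and $\phi_j=0$ if $d_j<e_j$. The latter happens for some $j\le c$. Suppose that $\phi_j=0$, where $j\geq 0$. Then the image of $\phi_{j+1}$ consists of cycles, so it lies in $\fm F''_{j+1}$ and $\phi_{j+1}=0$. If $1\le j\le c$, then the rows of $\phi_{j-1}$ are cocycles of $\mathrm{Hom}(F',S)$. They are coboundaries because $H_0(F')$ has codimension at least $c$. Their entries therefore lie in $\fm$, and $\phi_{j-1}=0$.
\end{proof}

\section{Reducing the number of variables}\label{reduce}

Eisenbud and Schreyer \cite{ES} construct pure resolutions and supernatural bundles by taking direct images from products of projective spaces, with twists chosen so that unwanted terms have no cohomology. In this section we apply their construction one projective line at a time. Related functors appear in \cite{EE}, and the idea of comparing different twists in order to obtain morphisms is taken from \cite{BEKS}.

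The construction does not preserve resolutions, so we work in a larger class. Call a complex $G$ \emph{admissible} if $H_j(G)$ has finite length for all $j\ge1$. Equivalently, the associated complex of vector bundles on $\PP^{n-1}$ is exact in positions $j\ge1$.

\subsection{Direct images from a line}

Let $W_m$ be the $m$-dimensional space of forms of degree $m-1$ in two variables $X,Y$. Identify $S$ with the ring $k[W_n]$ of polynomial functions on $W_n$, and let $\PP^1$ be the projective line of $W_2$. The multiplication maps $\PP(W_m)\times(\PP^1)^{n-m}\to\PP(W_n)$ are finite and surjective. As the varieties are smooth, these maps are flat.

For integers $a$ and $t$ let
\[ H_a(t)=H^0(\PP^1,\cO(a-1-t))\oplus H^1(\PP^1,\cO(a-1-t)). \]
This space has dimension $|a-t|$. It consists of $H^0$ if $t<a$ and of $H^1$ if $t>a$. Let $n\ge2$ and $R=k[W_{n-1}]$. If $f\in S$ has degree $t-t'$, then $f(yw)$ has degree $t-t'$ in each of $y\in W_{n-1}$ and $w\in W_2$. So if $t$ and $t'$ lie strictly on the same side of $a$, then $f$ induces a map
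\begin{equation}\label{induced}
H_a(t)\otimes R(-t)\longrightarrow H_a(t')\otimes R(-t').
\end{equation}
This map is nonzero if $f\neq0$. Indeed $f(yw)\ne0$, and a nonzero form in $w$ acts injectively on $H^0$ and surjectively on $H^1$.

\begin{lemma}\label{rho}
There is an exact functor $\rho_a$ from the homotopy category of complexes over $S$ to that over $R$ with the following properties.
\begin{enumerate}
\item Its terms are
\[ (\rho_aG)_j=\bigoplus_{t<a}B_{j,t}\otimes H_a(t)\otimes R(-t)\ \oplus\ \bigoplus_{t>a}B_{j+1,t}\otimes H_a(t)\otimes R(-t). \]
Blocks of the differential between degrees on the same side of $a$ are induced, up to sign, from those of $G$ by (\ref{induced}).
\item The fibre of $\rho_aG$ at a geometric point $y\neq0$ computes the hypercohomology of the restriction of $G(a-1)$ to the line $\{[yw]:[w]\in\PP^1\}$.
\item If $G$ is admissible then so is $\rho_aG$.
\item For $a\le a'$, a chain map $\phi:G\to G^1$ induces a chain map $\psi:\rho_aG\to\rho_{a'}G^1$. If $\phi\otimes k$ is nonzero in a degree $t\notin[a,a']$, then so is $\psi\otimes k$.
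\end{enumerate}
\end{lemma}

\begin{proof}
Substituting $yw$ in the differential turns $G$ into a complex of graded vector bundles on $\mathrm{Spec}\,R\times\PP^1$, in which $S(-t)$ becomes $R(-t)\boxtimes\cO(-t)$. Twist by $\cO(a-1)$ and let $C_a(G)$ be the total \v{C}ech complex for the standard cover of $\PP^1$. This is a bounded complex of flat graded $R$-modules, and $C_a$ commutes with cones.

The generators of degree at most $a$ span a subcomplex $G^{\le a}$, with quotient $G^{>a}$. The complex $C_a(G^{\le a})$ is quasi-isomorphic to the complex obtained by taking $H^0$ termwise. Similarly $C_a(G^{>a})$ is quasi-isomorphic to the complex obtained by taking $H^1$ termwise and lowering positions by one. Both of these are bounded complexes of free modules, so the connecting morphism between them is a chain map. Its entries have positive degree, so its cone is minimal. This cone is $\rho_aG$, and (i) holds.

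Part (ii) follows from the flatness of $C_a(G)$. Where $y\ne0$, our complex of bundles is a flat pullback of the complex on $\PP^{n-1}$. If $G$ is admissible it is therefore exact in positive positions, and so is its derived direct image. This gives (iii).

For (iv), compose $C_a(\phi)$ with multiplication by a nonzero form in $w$ of degree $a'-a$. Modulo the variables of $R$, the differentials of $G$ and $G^1$ vanish. So $\psi\otimes k$ in degree $t$ is the tensor product of $\phi\otimes k$ with the multiplication map $H_a(t)\to H_{a'}(t)$, which is nonzero.
\end{proof}

By (i), the effect of $\rho_a$ on tables is to multiply the entry at $(j,t)$ by $|a-t|$, and to move it to $(j-1,t)$ if $t>a$. We apply this rule to arbitrary tables.

\begin{lemma}\label{rhotable}
If $\beta$ satisfies $\HK{c}$ then $\rho_a\beta$ satisfies $\HK{c-1}$. Suppose that $a=d_l$, and let $d^*$ be the sequence obtained by deleting $d_l$ from $d$. If $\beta$ is $d$-low (respectively $d$-high), then $\rho_a\beta$ is $d^*$-low (respectively $d^*$-high).
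\end{lemma}

\begin{proof}
The first statement holds because $\rho_a$ multiplies $\sum_j(-1)^j\beta_{j,t}$ by $a-t$. For the second, note that $d^*_j=d_j$ for $j<l$ and $d^*_j=d_{j+1}$ for $j\ge l$.

Suppose that $t\le d_j$. If $t<a$ then $t\le d_j\le d^*_j$. If $t>a$ then $j>l$, so $t\le d^*_{j-1}$. Now suppose that $t\ge d_j$. If $t<a$ then $j<l$, so $t\ge d_j^*$. If $t>a$ then $t\ge d_j\ge d^*_{j-1}$.
\end{proof}

\subsection{Reduction to a window}\label{window}

Let $G$ be an admissible complex with a $d$-splitting, where $c=\ell(d)\ge1$. We first pass from $n$ to $c$ variables. Let $k_1=k(z_1,\dots,z_{n-c})$ and $v_l=X+z_lY$, and let $G^\natural$ be the restriction of $G$ along the $k_1$-linear embedding
\[ W_c\to W_n,\qquad y\mapsto y\,v_1\cdots v_{n-c}. \]
This amounts to pulling back to $\PP(W_c)\times(\PP^1)^{n-c}$ and taking the generic fibre over the second factor. Hence $G^\natural$ is admissible and nonzero matrix entries remain nonzero. Its table is that of $G$.

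Now choose $0\le p<q\le c$, and let $\widehat G$ be obtained from $G^\natural$ by applying $\rho_{d_l}$ for all $l\in\{0,\dots,c\}$ outside $[p,q]$. We call $\widehat G$ the \emph{reduction of $G$ to the window $[p,q]$}. By Lemmas \ref{rho} and \ref{rhotable}, it is an admissible complex in $q-p$ variables over $k_1$, with a $(d_p,\dots,d_q)$-splitting. For $d_{p-1}<t<d_{q+1}$, the generators of $\widehat G_{j-p}$ of degree $t$ form the space
\[ B_{j,t}\otimes H(t)\otimes k_1,\qquad\text{where } H(t)=\bigotimes_{l\notin[p,q]}H_{d_l}(t). \]
Between these degrees the differential is induced by that of $G$. For $p\le j\le q$, a lower summand $G'_j$ with subspace $U_j$ determines a lower summand $\widehat G'_{j-p}$ with subspace $U_j\otimes H(d_j)\otimes k_1$.

\begin{lemma}\label{compare}
Suppose that $p<j\le q$, or that $q=c$ and $j=c+1$. Then $\partial G'_j\subseteq G'_{j-1}$ if and only if $\partial\widehat G'_{j-p}\subseteq\widehat G'_{j-p-1}$.
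\end{lemma}

\begin{proof}
By minimality, the maps $G'_j\to G''_{j-1}$ and $\widehat G'_{j-p}\to\widehat G''_{j-p-1}$ only have blocks from degree $t$ to degree $t'$ with $d_{j-1}\le t'<t\le d_j$. These degrees lie strictly between $d_{p-1}$ and $d_{q+1}$. So the second map is induced by the first, and nonzero entries induce nonzero maps.
\end{proof}

\section{Lower summands on the projective line}\label{line}

In this section $G$ is an admissible complex in two variables with a $d$-splitting, where $d=(d_0,d_1,d_2)$. We identify free modules with the corresponding vector bundles on $\PP^1$. In $K_0(\PP^1)\otimes\mathbb{Q}$ put $[\beta'_j]=\sum_t\beta'_{j,t}[\cO(-t)]$, and define $[\beta_j'']$ similarly. Let $Z=\ker(G_2\to G_1)$. Admissibility gives $[Z]=[G_3]-[G_4]+\cdots$, so the equations $\HK{2}$ say that
\begin{equation}\label{K0}
[\beta'_0]-[\beta'_1]+[\beta'_2]-[Z]=0 .
\end{equation}

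We will twice use the following observation. Suppose that a subsheaf $E\subseteq G_j$ contains all the summands $\cO(-t)$ with $t<b$, and that $H^1(E(b-1))=0$. Then $E(b)$ is generated by global sections, so $E$ is the sum of those summands and $K\otimes\cO(-b)$ for a subspace $K\subseteq B_{j,b}$. If moreover $b=d_j$ and $[E]=[\beta'_j]$, then $E$ is a lower summand.

\begin{lemma}\label{right}
Suppose that $G'_0$ and $G'_1$ are lower summands with $\partial G'_1\subseteq G'_0$, and let $b=d_2$. Then $E=\partial^{-1}(G_1')$ is a lower summand of $G_2$. Let $K\subseteq B_{2,b}$ be its subspace and let $D:B_{2,b}\otimes\cO(-b)\to G''_1$ be induced by $\partial$. Then $\ker D=K\otimes\cO(-b)$. If $a<d_0$ or $a>d_2$, then the map induced by $D(a-1)$ on cohomology has kernel $K\otimes H_a(b)$.
\end{lemma}

\begin{proof}
Let $I=G_2/E\subseteq G_1''$ and $Q=G'_0/\partial G'_1$. As $G$ is exact in position $1$, the sequence
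\[ 0\to Z\to E\to G'_1\to G'_0\to Q\to0 \]
is exact. With (\ref{K0}) this gives
\[ [Q]=[E]-[\beta'_2]=[\beta''_2]-[I]. \]
Twist by $\cO(b-1)$ and take Euler characteristics. The sheaf $Q(b-1)$ is globally generated, and the class $[\beta_2'']$ contributes $-h^1(G_2(b-1))$. Hence
\[ h^0(Q(b-1))+h^0(I(b-1))+\big(h^1(G_2(b-1))-h^1(I(b-1))\big)=0 . \]
All three terms are non-negative, since $I$ is a quotient of $G_2$, and so all three vanish. It follows that $Q=0$, that $H^0(I(b-1))=0$ and that $H^1(E(b-1))=0$. Thus $[E]=[\beta_2']$, and $E$ contains the summands $\cO(-t)$ with $t<b$. So $E$ is a lower summand.

The kernel of $D$ is then $K\otimes\cO(-b)$, and its image is a direct summand of $I$. It remains to show that $I(a-1)\to G''_1(a-1)$ is injective on $H^0$ when $a>d_2$, and on $H^1$ when $a<d_0$. The first is clear. For the second, note that $G''_1/I$ embeds in $G''_0$, because $Q=0$ and $G$ is exact in position $1$. As $G''_0(a-1)$ has no sections when $a<d_0$, the result follows.
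\end{proof}

\begin{lemma}\label{left}
Suppose that $G'_1$ and $G'_2$ are lower summands with $\partial G'_2\subseteq G'_1$, and let $b=d_0$. Then $E=\partial G_1'$ is a lower summand of $G_0$. Let $K\subseteq B_{0,b}$ be its subspace and let $D:G'_1\to B_{0,b}\otimes\cO(-b)$ be induced by $\partial$. Then $\mathrm{im}\,D=K\otimes\cO(-b)$. If $a<d_0$ or $a>d_2$, then the map induced by $D(a-1)$ on cohomology has image $K\otimes H_a(b)$.
\end{lemma}

\begin{proof}
Let $Z'$ and $C'$ be the kernel and cokernel of $G'_2\to G'_1$, and let $N=\ker(G''_2\to G''_1)$. Since $G_1/\partial G_2$ embeds in $G_0$, the snake lemma gives an exact sequence
\[ 0\to Z'\to Z\to N\to C'\to E\to0 . \]
With (\ref{K0}) this gives $[E]+[N]=[\beta'_0]$, and therefore
\[ h^0(E(b-1))-h^1(E(b-1))+\chi(N(b-1))=h^0(G_0(b-1)). \]
The bundle $N$ is a sum of line bundles $\cO(-t)$ with $t\ge d_2>b$, so $\chi(N(b-1))<0$ unless $N=0$. As $E\subseteq G_0$, we conclude that $N=0$, that $H^1(E(b-1))=0$ and that $E(b-1)$ contains every section of $G_0(b-1)$. So $E$ is a lower summand, and the image of $D$ is its direct summand $K\otimes\cO(-b)$.

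The surjection $G'_1(a-1)\to E(a-1)$ is always surjective on $H^1$. Since $N=0$ we have $E\cong C'$, so its kernel is a quotient of $G'_2(a-1)$. This kernel has no $H^1$ when $a>d_2$, and in that case the map is also surjective on $H^0$.
\end{proof}

\section{Lower summands in any number of variables}\label{many}

Applied to a reduction $\widehat G$, the lemmas of $\S$\ref{line} produce a subspace $K$ of $B_{j,b}\otimes H(b)\otimes k_1$, whereas we need a subspace of $B_{j,b}$. The point is that the projective line on which $\widehat G$ lives can be exchanged with any of the lines used to construct it.

\begin{lemma}\label{swap}
Let $A$ and $H$ be finite-dimensional vector spaces and let $K\subseteq A\otimes H$ be a subspace. If $K\otimes H$ is preserved by the map $\sigma$ which exchanges the two copies of $H$ in $A\otimes H\otimes H$, then $K$ is preserved by $\mathrm{End}(H)$.
\end{lemma}

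\begin{proof}
Let $x\in K$, $h\in H$ and $\xi\in H^*$. Contracting the last factor of $\sigma(x\otimes h)\in K\otimes H$ with $\xi$ gives an element of $K$. This element is the image of $x$ under the endomorphism $h\otimes\xi$ of $H$, and such endomorphisms span $\mathrm{End}(H)$.
\end{proof}

\begin{prop}\label{propagate}
Let $F$ be a minimal resolution with a $d$-splitting, and let $0\le i<c=\ell(d)$. Any lower summands $F'_i$ and $F'_{i+1}$ with $\partial F'_{i+1}\subseteq F'_i$ extend to a subcomplex $F'\subseteq F$ consisting of lower summands.
\end{prop}

\begin{proof}
Let $0\le p\le c-2$, and suppose that we have lower summands with $\partial F'_{p+1}\subseteq F'_p$. We construct $F'_{p+2}$. Put $b=d_{p+2}$ and $B=B_{p+2,b}$, and let
\[ \Delta:B\otimes S(-b)\to F''_{p+1} \]
be induced by $\partial$. Let $\widehat F$ be the reduction of $F$ to the window $[p,p+2]$. By Lemma \ref{compare} we may apply Lemma \ref{right} to $\widehat F$. We obtain a lower summand $E\subseteq\widehat F_2$, a subspace $K\subseteq B\otimes H(b)\otimes k_1$ and a map $D$. Up to sign, $D$ is given by the matrix
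\begin{equation}\label{matrix}
\Delta\Big(w\cdot\prod_{l\notin[p,p+2]}w_l\cdot v_1\cdots v_{n-c}\Big).
\end{equation}
Here $w\in W_2$ is the remaining variable, and forms in $w_l$ act on the factor $H_{d_l}$.

First we show that $K$ is defined over $k$. At the generic point $w=X+z_0Y$ the kernel of $D$ is $K\otimes k_1(z_0)$. The entries of (\ref{matrix}) are then symmetric in $z_0,\dots,z_{n-c}$. Hence so are the entries of the reduced echelon basis of $K$, taken with respect to a basis of $B\otimes H(b)$. These entries do not involve $z_0$, so they lie in $k$.

Next fix $l\notin[p,p+2]$ and put $a=d_l$. By Lemma \ref{right}, the map induced by $D(a-1)$ on cohomology has kernel $K\otimes H_a(b)$. This map is again given by (\ref{matrix}), where now forms in $w$ act on a second copy of $H_a$. Since (\ref{matrix}) is symmetric in $w$ and $w_l$, the kernel is preserved by exchanging the two copies of $H_a(b)$. By Lemma \ref{swap}, $K$ is preserved by $\mathrm{End}(H_{d_l}(b))$.

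As this holds for every $l$, the subspace $K$ is preserved by $\mathrm{End}(H(b))$. Therefore $K=U\otimes H(b)\otimes k_1$ for some $U\subseteq B$. We have $\dim K=\beta'_{p+2,b}\dim H(b)$, so $U$ defines a lower summand $F'_{p+2}$ with $\widehat F'_2=E$. Lemma \ref{compare} now gives $\partial F'_{p+2}\subseteq F'_{p+1}$.

If instead we are given $\partial F'_{p+2}\subseteq F'_{p+1}$, we put $b=d_p$ and let $\Delta$ be the map $F'_{p+1}\to B_{p,b}\otimes S(-b)$. The same argument, with Lemma \ref{left} in place of Lemma \ref{right} and images in place of kernels, gives a lower summand $F'_p$ containing $\partial F'_{p+1}$. Working outwards from positions $i$ and $i+1$, we obtain compatible lower summands $F'_0,\dots,F'_c$.

It remains to show that $\partial F_{c+1}\subseteq F'_c$. By Lemma \ref{compare} we may check this on the reduction $G$ of $F$ to the window $[c-1,c]$, where we must show that $\partial G_2\subseteq G_1'$. Let $Z=\ker(G_1\to G_0)$. Admissibility and $\HK{1}$ give
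\[ \mathrm{rk}\,Z=\mathrm{rk}\,G_2-\mathrm{rk}\,G_3+\cdots=\mathrm{rk}\,G'_1-\mathrm{rk}\,G'_0\le\mathrm{rk}(Z\cap G'_1). \]
So the image of $Z$ in the free module $G''_1$ has rank zero, and $Z\subseteq G'_1$.
\end{proof}

\begin{prop}\label{acyclic}
Let $F$ be a minimal resolution with a $d$-splitting, where $c=\ell(d)\ge1$. If $F'\subseteq F$ is a subcomplex consisting of lower summands, then $F'$ and $F''=F/F'$ are minimal resolutions.
\end{prop}

\begin{proof}
We first prove the following claim by induction on $c$. Let $G'\to G\to G''$ be an exact triangle of complexes in $c$ variables. Suppose that $G$ is admissible, that $\beta(G')$ is $d$-low and satisfies $\HK{c}$, and that $\beta(G'')$ is $d$-high. Then the homology of $G'$ has finite length.

If $c=1$, we tensor with the field of fractions. Then $H_j(G)=0$ for $j\ge1$ and $G''_j=0$ for $j\ge2$, so $H_j(G')=0$ for $j\ge1$. Also $G'_j=0$ for $j<0$, and so $\HK{1}$ gives $H_0(G')=0$.

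Let $c\ge2$. By Lemmas \ref{rho} and \ref{rhotable} and induction, $\rho_aG'$ has homology of finite length both for $a=d_0$ and for $a=d_c$. So the restriction of $G'$ to any line $\{[yw]:[w]\in\PP^1\}$ has two different twists with no hypercohomology. In the derived category of $\PP^1$ every bounded complex is a sum of shifts of its homology sheaves. A coherent sheaf on $\PP^1$ with two twists of Euler characteristic zero must vanish. Hence $G'$ is exact along each of these lines. Over an algebraically closed field the lines cover $\PP(W_c)$, and the claim follows.

Apply the claim to the restrictions of $F'$, $F$ and $F''$ to the $c$-dimensional subspace of $\S$\ref{window}. The support of the homology of $F'$ is a cone meeting this subspace at most in the origin, so it has codimension at least $c$. For $j\ge1$ the module $H_j(F'')$ embeds in $H_{j-1}(F')$. Since $F''$ is concentrated in positions $0,\dots,c$, the acyclicity lemma shows that it is a resolution. By the long exact sequence of homology, so is $F'$.
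\end{proof}

\section{Filtrations of graded modules}\label{filt}

\subsection{Separated steps}

We can now construct the submodules.

\begin{thm}\label{main}
Let $M$ be a finitely generated graded $S$-module with decomposition (\ref{decomp}). If $d^r$ and $d^{r+1}$ are separated, then there is a unique submodule of $M$ which realises the $r$th step.
\end{thm}

\begin{proof}
Write $d=d^r$ and $e=d^{r+1}$, and choose $i$ with $0\le i<\ell(d)$ and $d_{i+1}\le e_i$. Give the minimal resolution $F$ of $M$ the $d$-splitting with $\beta'=\sum_{u\le r}q_u\pi(d^u)$. The table $\beta''$ is $e$-high, and $d_j<e_j$ for $j=i,i+1$. So for these two values of $j$ the generators of degree at most $d_j$ span a lower summand $F'_j$. The other generators of $F_i$ have degree at least $e_i\ge d_{i+1}$, so $\partial F'_{i+1}\subseteq F'_i$ by minimality.

Propositions \ref{propagate} and \ref{acyclic} give a subcomplex $F'$ with table $\beta'$ such that $F'$ and $F/F'$ are minimal resolutions. Then $M'=H_0(F')$ is a submodule of $M$ which realises the $r$th step. If $M'_1$ is another, then the maps $M'\to M/M'_1$ and $M'_1\to M/M'$ vanish by Lemma \ref{nomaps}, so $M'=M'_1$.
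\end{proof}

\begin{cor}
If $d<e$ are consecutive degree sequences in the decomposition of a graded ring $S/I$, then $d_i\le e_i<d_{i+1}$ for $0\le i<\ell(d)$. In particular $\ell(e)\ge\ell(d)-1$.
\end{cor}

\begin{proof}
Otherwise $d$ and $e$ are separated. By Theorem \ref{main}, $\beta(S/I)$ is then the sum of the tables of two nonzero modules, so $S/I$ needs at least two generators.
\end{proof}

\begin{ex}
The sequences $d=(0,1,3,4,6,7)$ and $e=(0,1,4,5,6,7)$ are separated only at $i=2$, so the condition $d_2\le e_1$ of \cite{EES} and its dual both fail. The nonzero entries of $2520\,\pi(d)$ and $2520\,\pi(e)$ are $(5,14,35,35,14,5)$ and $(3,7,35,63,42,10)$. The table $\beta=360\,\pi(d)+1080\,\pi(e)$ has integer entries
\[ \beta_{0,0}=2,\quad\beta_{1,1}=\beta_{2,3}=\beta_{3,4}=\beta_{5,7}=5,\quad\beta_{2,4}=15,\quad\beta_{3,5}=27,\quad\beta_{4,6}=20 . \]
By Theorem \ref{main}, a module with table $N\beta$ has a submodule with $5N/7$ minimal generators. So, in any number of variables, $N\beta$ is not a Betti table unless $7$ divides $N$.
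\end{ex}

\subsection{Steps which are not separated}

For the converse we need certain extensions of pure modules. The construction follows the method used for homomorphisms in \cite{BEKS}. We write $Q[1]$ for the shifted complex with $Q[1]_j=Q_{j-1}$.

\begin{lemma}\label{theta}
Let $d$ and $f$ be degree sequences with $\ell(d)=c\ge1$, $\ell(f)\in\{c-1,c\}$ and $d_0<f_0$. Suppose that $f_i\le d_{i+1}$ for $0\le i<c$, with equality for some $i$. Then over $k[x_1,\dots,x_c]$ there are minimal resolutions $P$ and $Q$ of pure modules of types $d$ and $f$, and a nonzero chain map $\theta:P\to Q[1]$.
\end{lemma}

\begin{proof}
After a twist we may assume that $d_0=0$. Choose $N$ larger than all finite entries of $d$ and $f$, and let $N'=N-c+\ell(f)$. Over $k[x_1,\dots,x_N]$, let $K$ be the Koszul complex on $x_1,\dots,x_N$. Let $L$ be the Koszul complex on $x_1,\dots,x_{N'}$, twisted so that $L_j$ is generated in degree $j+1$. Contraction with the last dual basis vector gives a chain map $K\to L[1]$ which is nonzero on the generators of each degree $1,\dots,N$.

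Let $a_1<\dots<a_{N-c}$ be the integers in $[0,N]$ which do not occur in $d$. Let $a'_1<\dots<a'_{N-c}$ be the integers in $[1,N'+1]$ which do not occur in $f$. For $0\le t\le N$ we have
\[ \#\{l:a_l\le t\}-\#\{l:a'_l\le t\}=1+\#\{j\geq0:f_j\le t\}-\#\{j\geq0:d_j\le t\}\ge0, \]
so $a_l\le a'_l$ for all $l$. If $t=f_i=d_{i+1}$ then this difference is zero, and so $t$ lies in none of the intervals $[a_l,a'_l]$.

Let $P$ be obtained from $K$ by applying all the $\rho_{a_l}$, and let $Q$ be obtained from $L$ by applying all the $\rho_{a'_l}$. By Lemmas \ref{rho} and \ref{rhotable} these complexes are admissible, and their tables are positive multiples of $\pi(d)$ and $\pi(f)$. They are resolutions by the acyclicity lemma. Repeated use of Lemma \ref{rho}(iv) gives a chain map $P\to Q[1]$ which is nonzero on the generators of degree $t$.
\end{proof}

\begin{thm}\label{converse}
Let $\beta=\sum_uq_u\pi(d^u)$, where $d^0<\dots<d^s$ and $q_u\in\mathbb{Q}_{>0}$. Suppose that $d=d^r$ and $e=d^{r+1}$ are not separated, and that either
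\begin{enumerate}
\item $1\le\ell(d)<n$, or
\item $d_j\ne e_j$ for at least two values of $j$.
\end{enumerate}
Then some multiple of $\beta$ is the Betti table of a module $M$ such that no direct power $M^{\oplus N}$ has a submodule realising the $r$th step.
\end{thm}

\begin{proof}
Let $c=\ell(d)$. As $d$ and $e$ are not separated, we have $e_i<d_{i+1}$ for $0\le i<c$, and so $\ell(e)\in\{c-1,c\}$. We first construct a module $T$ whose table is a positive combination of $\pi(d)$ and $\pi(e)$, and for which no $T^{\oplus N}$ has a submodule realising this step.

In case (i), let $m\geq 1$ be the minimum of $d_{i+1}-e_i$ for $0\le i<c$. Apply Lemma \ref{theta} with $f_j=e_j+m$. Extend scalars to $S$, and let $z=x_n$ and $P^1=Q(m)$, which has type $e$. The chain map $z^m\theta:P\to P^1[1]$ defines a minimal resolution
\[ F=P\oplus P^1,\qquad\partial(p,p^1)=(\partial p,\ z^m\theta p+\partial p^1). \]
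Let $T=H_0(F)$. Modulo $z$ the complex $F$ is the direct sum of two resolutions, so $z$ is a nonzerodivisor on $T$.

Suppose that $T'\subset T^{\oplus N}$ realises the step. By the horseshoe lemma, its minimal resolution $F'$ is a subcomplex of $F^{\oplus N}$ which is termwise a direct summand, and $F'_j\cong P_j^{\oplus N}$. Since $z$ is a nonzerodivisor on $T'$, the complex $F'/zF'$ is a minimal resolution over $S/(z)$. The projection $F'\to(P^1)^{\oplus N}$ becomes a chain map modulo $z$, so it vanishes modulo $z$ by Lemma \ref{nomaps}. Its entries are constant because $d\le e$, so it is zero. Thus $F'=P^{\oplus N}$. But $P$ is not a subcomplex of $F$, as $\theta\ne0$. This is a contradiction.

In case (ii), let $J=\{j:d_j\ne e_j\}$. For $j\in J$ let $f^j$ be obtained from $d$ by replacing $d_j$ with $e_j$. This is a degree sequence, and $d<f^j$. If $e_j$ is finite, choose $y_j>0$ so that $y_j\pi(f^j)$ and $\pi(e)$ agree at $(j,e_j)$. If $e_c=\infty$, put $y_c=1$. Then $\sum_jy_j\pi(f^j)-\pi(e)$ is supported at the places $(j,d_j)$ and satisfies $\HK{c}$, so
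\[ \sum_{j\in J}y_j\,\pi(f^j)=y\,\pi(d)+\pi(e) \]
for some rational number $y$. Since $|J|\ge2$, the entry at $(j,d_j)$ for $j=\min J$ shows that $y>0$. Let $T$ be a direct sum of pure modules of the types $f^j$ whose table is a multiple of this one. By Lemma \ref{nomaps}, no $T^{\oplus N}$ contains a pure module of type $d$.

In both cases, after replacing $T$ with a direct power, we can find $M=A\oplus T\oplus C$ whose table is a multiple of $\beta$. Here $A$ is a direct sum of pure modules of types $d^u$ with $u\le r$, and $C$ is a direct sum of pure modules of types $d^u$ with $u>r$. Suppose that $M'\subset M^{\oplus N}$ realises the $r$th step. By Lemma \ref{nomaps}, the maps $A^{\oplus N}\to M^{\oplus N}/M'$ and $M'\to C^{\oplus N}$ vanish. So $M'=A^{\oplus N}\oplus T'$, where $T'\subset T^{\oplus N}$ realises the step from $d$ to $e$. We have shown that this is impossible.
\end{proof}

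\subsection{Rays on which every module is filtered}

We say that the decomposition (\ref{decomp}) \emph{comes from a filtration} if there are submodules $0=M_{-1}\subset M_0\subset\dots\subset M_s=M$ with $\beta(M_r/M_{r-1})=q_r\pi(d^r)$ for all $r$.

\begin{thm}\label{class}
Let $\beta=\sum_uq_u\pi(d^u)$, where $d^0<\dots<d^s$ and $q_u\in\mathbb{Q}_{>0}$. Suppose that $1\le\ell(d^r)<n$ for all $r<s$. Then the following are equivalent.
\begin{enumerate}
\item For every $S$-module whose Betti table is a positive multiple of $\beta$, the decomposition comes from a filtration.
\item The sequences $d^r$ and $d^{r+1}$ are separated for every $r<s$.
\end{enumerate}
The implication from (ii) to (i) holds with no assumption on the lengths.
\end{thm}

\begin{proof}
Assume (ii). Theorem \ref{main} gives $M_0$, and we continue with $M/M_0$ by induction on $s$. Conversely, Betti numbers are subadditive in short exact sequences, so each term $M_r$ of a filtration as above realises the $r$th step. Hence (i) implies (ii) by Theorem \ref{converse}.
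\end{proof}

\begin{rmk}\label{limits}
The assumption $\ell(d^r)<n$ can always be arranged by adjoining one variable, which does not change Betti tables. For fixed $n$, Theorem \ref{converse} leaves out the steps with $\ell(d)=0$, and those with $\ell(d)=n$ in which only one entry changes. We have not classified these, and some of them are always realised. For example, let the chain consist of $d=(0,1,\dots,n)$ and $e=(0,1,\dots,n-1,n+1)$. Then the degree zero part of the socle is a direct summand which realises the step.

Note also that the order of the pieces is part of the definition, as it is for Harder--Narasimhan filtrations. The module $T$ in case (i) of Theorem \ref{converse} is an extension of pure modules in the opposite order.
\end{rmk}

\end{document}
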